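# Interpolating Langlands Quantum Groups of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouayad constructed double deformations of $U(\mathfrak{sl}_2)$ whose representations interpolate between Langlands dual representations. We prove the corresponding statement for every symmetrizable Kac–Moody algebra $\mathfrak g$, unconditionally and with the Serre relations on both sides. In finite type the interpolation holds in the algebra itself: normalized powers of the generators, specialized at a root of unity, generate a copy of $U_{h'}({}^L\mathfrak g)$. Our generators satisfy the relations $[X_i^+,X_j^-]=0$ ($i\neq j$) only in deformed form, and we prove that this is unavoidable. If these relations are kept, the interpolation conjecture fails for the 30-dimensional representation of $\mathfrak{so}_5$.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with weight lattice $P$. Transposing its Cartan matrix gives the Langlands dual ${}^L\mathfrak g$, whose weights can be viewed as a sublattice $P'\subset P$. Let $\Pi$ be the operation that deletes from a character all weights outside $P'$. Littelmann [Li] proved that $\Pi\,\mathrm{ch}\,L(\lambda)$ is the character of a representation ${}^LL(\lambda)$ of ${}^L\mathfrak g$; see also McGerty [McG]. The action comes from the splitting of Lusztig's quantum Frobenius morphism at a root of unity $\varepsilon$. It is an action of the classical algebra ${}^L\mathfrak g$.

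Frenkel and Hernandez [FH] proposed to make both sides quantum. They defined a two-parameter algebra without Serre relations and conjectured that $L(\lambda)$ deforms to a representation of it with two Langlands dual specializations. Bouayad [B1] reformulated the problem for Kac–Moody algebras, with formal parameters $Q=e^h$ and $T=e^{h'}$:

$$L^h(\lambda)\ \xleftarrow{\ h'\to0\ }\ L^{h,h'}(\lambda)\ \xrightarrow{\ Q\to\varepsilon\ }\ {}^LL^{h'}(\lambda).\tag{1}$$

The module on the right is the sum of the weight spaces with weights in $P'$, and the dual quantum group must act on it through powers of the generators. The main theorems of [B1] establish (1), and its analogue for algebras, when $\mathfrak g=\mathfrak{sl}_2$.

In higher rank, the closest result is in Bouayad's thesis [B2, Introduction, Théorème 38]. There the interpolation is deduced from a further conjecture, the GQE conjecture. A solution with a different algebra was announced in [B3], which treats rank one. We know of no unconditional proof in higher rank.

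We prove three results.

- The interpolation (1) exists for every symmetrizable $\mathfrak g$ and every dominant $\lambda$. The interpolating algebra is a flat deformation of $U(\mathfrak g)$, and the dual generators satisfy all the Drinfeld–Jimbo relations, including those of Serre (Theorem 5.1). This also answers the question on doubly deformed Serre relations raised at the end of [B1].
- In finite type, the dual relations hold in the specialized algebra and give an embedding of $U_{h'}({}^L\mathfrak g)$ (Theorem 5.2). The interpolation then applies equally to Verma modules and tensor products.
- The constructions of [FH] and [B2] leave the relations $[X_i^+,X_j^-]=0$, $i\ne j$, undeformed. In type $B_n$, $n\ge2$, with $\varepsilon=\sqrt{-1}$, these relations are incompatible with (1), whatever the rank-one relations may be (Theorem 6.1).

As an abstract algebra, our deformation is the quantum group with parameter $QT$. Likewise, the algebra of [B1] is abstractly $U(\mathfrak{sl}_2)[[h,h']]$. In both cases the content lies in the choice of generators. Ours are obtained by successive approximation, and we do not have closed formulas like those of [B1].

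The paper is organized as follows.

- Section 2 recalls the deformation theory that we need.
- Section 3 defines the specialization at $Q=\varepsilon$ and the interpolating quantum groups.
- Section 4 proves the two technical results, Lemmas 4.1 and 4.3.
- Section 5 proves the interpolation theorems.
- Section 6 gives the obstruction.

## Conventions

The Cartan subalgebra of $\mathfrak g$ is $\mathfrak h$. The simple roots $\alpha_i$ are linearly independent, as are the simple coroots $H_i$ ($i\in I$, a finite set), and $a_{ij}=\alpha_j(H_i)$. The root lattice is $\Lambda$, the weight lattice $P\supset\Lambda$ has finite rank, and $P^+$ is the set of dominant weights.

Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and any positive common multiple $\ell$ of the $d_i$. Put

$$\ell_i=\ell/d_i,\qquad \varepsilon=e^{\pi\sqrt{-1}/\ell},\qquad P'=\{\mu\in P:\ \ell_i\mid\mu(H_i)\text{ for all }i\},\qquad \mathcal O=\mathbb C[[h']].$$

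Then $\ell_ja_{ij}=\ell_ia_{ji}$. We realize ${}^L\mathfrak g$ on $\mathfrak h$, with simple roots $\ell_i\alpha_i$ and simple coroots $H_i/\ell_i$. Its quantum group $U_{h'}({}^L\mathfrak g)$ has parameter $T^{\ell_i}$ at the vertex $i$, so that

$$[{}^LE_i,{}^LF_j]=\delta_{ij}\,\frac{T^{H_i}-T^{-H_i}}{T^{\ell_i}-T^{-\ell_i}}.$$

For $\mathfrak g=\mathfrak{sl}_2$ and $d_1=1$, our $\ell$ is the integer $g$ of [B1], and this algebra is $U_{gh'}(\mathfrak{sl}_2)$.

Quantum groups always include the Serre relations. A bar denotes reduction modulo $h'$. Modules are written as direct sums of weight spaces, and complete algebras act on their completions.

## 2. Formal Deformations

We use the following standard facts.

**(F1)** The Drinfeld–Jimbo algebra $U_k(\mathfrak g)$, with $v=e^k$, is a topologically free deformation of $U(\mathfrak g)$ and has a triangular decomposition. For $\lambda\in P^+$, Lusztig's form $L_v(\lambda)$ of the simple module has free weight spaces of finite rank over $\mathbb C[v^{\pm1}]$, and gives $L(\lambda)$ at $v=1$ [Lu, 3.2, 19.3, 33.1].

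**(F2)** A symmetrizable Kac–Moody algebra is defined by the Chevalley–Serre relations. Its integrable modules in the BGG category are direct sums of simple highest weight modules [K, 9.11, 10.7].

**(F3)** If $\mathfrak s$ is finite-dimensional and semisimple, there is an isomorphism $U_{h'}(\mathfrak s)\simeq U(\mathfrak s)[[h']]$ which is the identity modulo $h'$ and on the Cartan subalgebra [D, Proposition 4.3].

A topologically free $\mathcal O$-algebra is called *graded* if it is the completed direct sum of its homogeneous components. The next proposition is the usual rigidity argument, with gradings taken into account.

**Proposition 2.1.** *Let $S$ be a $\Lambda$-graded topologically free $\mathcal O$-algebra. Let $\mathfrak s$ be a finite-dimensional semisimple Lie algebra, $\Lambda$-graded with its Cartan subalgebra in degree $0$. Let $\bar\varphi:U(\mathfrak s)\to\bar S$ be a graded homomorphism such that $\bar S$ is a sum of finite-dimensional modules for the adjoint action of $\mathfrak s$.*

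1. *$\bar\varphi$ lifts to a graded homomorphism $U_{h'}(\mathfrak s)\to S$.*
2. *Any two graded lifts are conjugate by an element of $1+h'S$ of degree $0$.*

*Proof.* The isomorphism of (F3) preserves weights. It therefore suffices to treat Lie algebra homomorphisms $\mathfrak s\to S$.

Every cochain of $\mathfrak s$ with values in $\bar S$ takes its values in a finite-dimensional submodule. Whitehead's lemmas thus give $H^1(\mathfrak s,\bar S)=H^2(\mathfrak s,\bar S)=0$. The differential preserves degrees, so a cocycle of degree $0$ has a primitive of degree $0$.

If a graded linear lift is a homomorphism modulo $h'^n$, its defect at order $n$ is a 2-cocycle of degree $0$. Correcting by a primitive gives a homomorphism modulo $h'^{n+1}$.

If two graded lifts agree modulo $h'^n$, their difference at order $n$ is a 1-cocycle of degree $0$. Conjugation by a suitable $1+h'^nz$, with $z$ of degree $0$, makes them agree modulo $h'^{n+1}$. Both procedures converge. ∎

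## 3. Definition of the Interpolating Langlands Quantum Groups

### 3.1. The integral form and its specialization

Let $E_i,F_i$ be the generators of $U_k(\mathfrak g)$. Put $v_i=v^{d_i}$ and $K_i=v_i^{H_i}$, and let $E_i^{(n)},F_i^{(n)}$ be the divided powers. Set

$$\mathbf U=U_k(\mathfrak g)[[h']],\qquad h=k-h',\qquad\text{so that } v=QT.$$

This algebra is topologically free over $\mathbb C[[h,h']]$. We have $\mathbf U/h'\mathbf U=U_h(\mathfrak g)$ and $\mathbf U/h\mathbf U=U_{h'}(\mathfrak g)$.

Let $\mathcal A\subset U_k(\mathfrak g)$ be the $\mathbb C[v^{\pm1}]$-subalgebra generated by $\mathfrak h$ and the $K_i^{\pm1},E_i^{(n)},F_i^{(n)}$. The *integral form* is $\mathcal U=\mathcal A[[h']]\subset\mathbf U$. It is an algebra over

$$R=\mathbb C[v^{\pm1}][[h']]=\mathbb C[Q^{\pm1}][[h']],$$

which is the base ring used in [B1]. It contains $\kappa_i:=K_iT^{-d_iH_i}=Q^{d_iH_i}$.

**Definition 3.1.** The *specialization at $Q=\varepsilon$* is $B=\mathcal U/J$. Here $J$ is the smallest $h'$-adically closed two-sided ideal that has $h'$-torsion-free quotient and contains $Q-\varepsilon$ and all the $\kappa_i^{2\ell_i}-1$.

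Thus $B$ is topologically free over $\mathcal O$, and $v=\varepsilon T$ in $B$.

The algebra $\mathcal A$ is graded by $\Lambda\times\Lambda/2\Lambda$, with

$$\deg E_i^{(n)}=(n\alpha_i,n\alpha_i),\quad \deg F_i^{(n)}=(-n\alpha_i,0),\quad \deg K_i^{\pm1}=(0,\alpha_i),\quad \deg\mathfrak h=(0,0).$$

Indeed, the $K_i$ are algebraically independent over the polynomials in $v$ and $\mathfrak h$. By the triangular decomposition, $\mathcal A\otimes\mathbb C(v)$ is then presented by the Drinfeld–Jimbo relations on $\mathfrak h,K_i^{\pm1},E_i,F_i$, and these are homogeneous. We call the first component of the degree the *weight*.

The elements of $\mathcal U$ all of whose homogeneous components lie in $J$ form an ideal contained in $J$, with the properties of Definition 3.1. So this ideal is $J$, and $B$ inherits the grading.

In $B$ put

$$\sigma_i=\kappa_i^{\ell_i},\qquad 1_i=\frac1{\ell_i}\sum_{s=0}^{\ell_i-1}\kappa_i^{2s},\qquad \mathbf 1=\prod_i1_i .$$

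The idempotent $\mathbf 1$ commutes with every element whose weight lies in $P'$.

For $\lambda\in P^+$, let $L^R(\lambda)$ and $L^{h,h'}(\lambda)$ be obtained from $L_v(\lambda)$ by extending scalars to $R$ and to $\mathbb C[[h,h']]$. The module $L^R(\lambda)/(Q-\varepsilon)$ has free weight spaces over $\mathcal O$, and $B$ acts on it. On the weight $\mu$, the element $\sigma_i$ acts by $(-1)^{\mu(H_i)}$. The element $\mathbf 1$ acts as the projection onto the weights in $P'$.

### 3.2. Interpolating families

Some signs must be fixed, as in [Lu, 33.2]. Choose characters $\chi_i:P'\to\mathbb C^\times$ with

$$\chi_i(\ell_i\alpha_i)=1,\qquad \chi_i(\ell_j\alpha_j)=(-1)^{\ell_ja_{ij}}\chi_j(\ell_i\alpha_i).\tag{2}$$

To obtain them, order $I$, let $\chi_i(\ell_j\alpha_j)$ be $(-1)^{\ell_ja_{ij}}$ for $j<i$ and $1$ otherwise, and extend to $P'$ by divisibility of $\mathbb C^\times$.

In finite type we always make the following choice instead. Take $c_i\in\{0,1\}$ with $c_i+c_j=1$ for adjacent vertices, and put $\chi_i=\sigma_i^{c_i}$. This satisfies (2) and is an element of $B$.

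For elements $X_i^\pm$ of weights $\pm\alpha_i$, define at $Q=\varepsilon$

$${}^LX_i^+=\chi_i\,\frac{(X_i^+)^{\ell_i}}{[\ell_i]^!_{v_i}}\,\mathbf 1,\qquad {}^LX_i^-=(-1)^{\ell_i}\sigma_i\chi_i^{-1}\,\frac{(X_i^-)^{\ell_i}}{[\ell_i]^!_{v_i}}\,\mathbf 1.\tag{3}$$

The denominators are nonzero elements of $\mathcal O$. We write $e_i,f_i$ for the expressions (3) formed from $E_i,F_i$.

**Definition 3.2.** A family $X_i^\pm\in\mathbf U$ of weights $\pm\alpha_i$ is *interpolating* if the following hold.

- **(I1)** $X_i^+\equiv E_i$ and $X_i^-\equiv F_i$ modulo $hh'$.
- **(I2)** Each $L^{h,h'}(\lambda)$, $\lambda\in P^+$, has a weight basis whose $R$-span is stable under the $X_i^\pm$.
- **(I3)** Let ${}^LL^{h'}(\lambda)$ be the sum of the weight spaces with weights in $P'$ in the specialization of this span at $Q=\varepsilon$. The operators (3) preserve it and define, together with $\mathfrak h$, an action of $U_{h'}({}^L\mathfrak g)$.

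The algebra $\mathbf U$ with such a family is an *interpolating Langlands quantum group* $U_{h,h'}(\mathfrak g,\ell)$.

Up to the normalization in (3), the theorem on representations in [B1, §6] provides such a family for $\mathfrak{sl}_2$.

**Proposition 3.3.** *If (I1) holds, then $\mathfrak h$ and the $X_i^\pm$ generate $\mathbf U$ topologically. On these generators, $\mathbf U$ has a presentation whose relations are congruent modulo $hh'$ to the Drinfeld–Jimbo relations at $v=QT$, including the Serre relations.*

*Proof.* The map $\pi$ from the completed free algebra to $\mathbf U$ is onto modulo $(h,h')$, hence onto. For each Drinfeld–Jimbo relation $r$, condition (I1) gives $\pi(r)=hh'\pi(r')$ for some $r'$.

The quotient by the closed ideal generated by the $r-hh'r'$ reduces to $U(\mathfrak g)$. It is therefore topologically spanned by lifts of a basis of $U(\mathfrak g)$. These lifts map to a topological basis of $\mathbf U$, so the quotient is $\mathbf U$. ∎

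## 4. Properties of the Specialization

### 4.1. The correction in rank one

As in [B1, §4] and [CP, 6.4.6], we multiply $E_i$ by a function of $H_i$ and of the Casimir element. Here the factor must also lie in $1+h'B$, so that it acts on all the lattices that occur in higher rank.

**Lemma 4.1.** *For each $i$ there are $u_i,g_i\in1+h'B$, with $u_i$ of weight $0$ and $g_i$ of degree $(0,0)$, such that $(u_iE_i)^{\ell_i}=g_iE_i^{\ell_i}$ and*

$$(-1)^{\ell_i}\sigma_i\,\big[g_iE_i^{(\ell_i)},F_i^{(\ell_i)}\big]\,1_i=\frac{T^{H_i}-T^{-H_i}}{T^{\ell_i}-T^{-\ell_i}}\,1_i.\tag{4}$$

*Proof.* We drop the index $i$ from the generators. Write $l=\ell_i$, $d=d_i$, $\zeta=\varepsilon^d=e^{\pi\sqrt{-1}/l}$ and $w=v_i=\zeta T^d$.

*Step 1: a commutative subalgebra.* The Casimir element

$$\Omega=(w-w^{-1})^2EF+w^{-1}K+wK^{-1}=(w-w^{-1})^2FE+wK+w^{-1}K^{-1}$$

commutes with $E,F,H,\kappa$. Put $\gamma=\prod_{s=1}^l(w^s-w^{-s})$ and $x_\pm=T^{H\mp l}$. Let $m$ run over $l-1,l-3,\dots,1-l$. Iterating the two expressions for $\Omega$ and using $w^{\mp l}K=-\kappa x_\pm^d$ gives

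$$\begin{aligned}\gamma^2E^{(l)}F^{(l)}&=\prod_m\big(\Omega+w^m\kappa x_+^d+w^{-m}\kappa^{-1}x_+^{-d}\big),\\ \gamma^2F^{(l)}E^{(l)}&=\prod_m\big(\Omega+w^m\kappa x_-^d+w^{-m}\kappa^{-1}x_-^{-d}\big).\end{aligned}\tag{5}$$

Since $\prod_{s=1}^{l-1}2\sin(\pi s/l)=l$ and $w^l=-T^\ell$, we have

$$\gamma^2\in(-1)^{l-1}\ell^2\,(T^l-T^{-l})^2\,(1+h'\mathcal O).\tag{6}$$

There is a polynomial $c\in\mathbb C[Z]$ such that

$$\prod_m(Z+\zeta^my+\zeta^{-m}y^{-1})=y^l+y^{-l}+c(Z),\tag{7}$$

because the left side is invariant under $y\mapsto\zeta^2y$.

By (5), (6) and (7), $c(\Omega)+2\sigma=h'D$ for some $D\in B$. As $B$ is torsion-free, $D$ has weight $0$ and commutes with $E,F,H,\kappa$.

Let $\mathcal C$ be the image in $B$ of the ring of power series in $h'$ whose coefficients are polynomials in $\Omega,D,H,\kappa$. It is commutative and $h'$-adically complete. By (7), the right sides of (5) lie in $h'\mathcal C$.

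*Step 2: construction of $g$.* In this step all identities are multiplied by $1_i$, so that $\kappa^2=1$. Define a polynomial $p(\eta)$ with coefficients in $\mathcal O[\kappa\Omega]$ by

$$p(x+x^{-1})=\prod_m\big(\kappa\Omega+w^mx^d+w^{-m}x^{-d}\big).$$

With $\eta_\pm=x_\pm+x_\pm^{-1}$, the identities (5) become

$$\sigma\gamma^2E^{(l)}F^{(l)}=p(\eta_+),\qquad \sigma\gamma^2F^{(l)}E^{(l)}=p(\eta_-).$$

Modulo $h'\mathcal C$ we have $p(2)\equiv p(\eta_+)\equiv0$. By (7) we also have $p(x+x^{-1})\equiv x^\ell+x^{-\ell}+c(\kappa\Omega)$, so $p'(2)\equiv\ell^2$.

Hence the iteration $\eta\mapsto\eta-p(\eta)/\ell^2$, started at $2$, converges in $1_i\mathcal C$ to a root $\eta_0\equiv2$ of $p$. Each iterate lies in $\mathcal O[\kappa\Omega]$. The element $\kappa\Omega$ has degree $(0,0)$ and commutes with $E^{(l)}$ and $F^{(l)}$, so the same is true of $\eta_0$.

Write $p(\eta)=(\eta-\eta_0)p_1(\eta)$ and put

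$$r(\eta)=(-1)^{l-1}(T^l-T^{-l})^2\gamma^{-2}\,p_1(\eta).$$

We have $p_1(\eta_\pm)\equiv\ell^2$, so (6) gives $r(\eta_\pm)\equiv1$ modulo $h'\mathcal C$. Moreover

$$\begin{aligned}(-1)^l\sigma\,(T^l-T^{-l})^2E^{(l)}F^{(l)}&=(\eta_0-\eta_+)\,r(\eta_+),\\ (-1)^l\sigma\,(T^l-T^{-l})^2F^{(l)}E^{(l)}&=(\eta_0-\eta_-)\,r(\eta_-).\end{aligned}$$

Take $g=r(\eta_+)^{-1}$. From $F^{(l)}\eta_+=\eta_-F^{(l)}$ we get $F^{(l)}g=r(\eta_-)^{-1}F^{(l)}$. Therefore

$$(-1)^l\sigma\,(T^l-T^{-l})^2\,[gE^{(l)},F^{(l)}]=\eta_--\eta_+=(T^l-T^{-l})(T^H-T^{-H}).$$

This is (4). Adding $1-1_i$ to $g$ makes it an element of $1+h'\mathcal C$ of degree $(0,0)$.

*Step 3: extraction of a root.* Write $\log g=\sum_{n\ge1}h'^n\sum_sz_{ns}\phi_{ns}$, with finite inner sums. Here $z_{ns}$ is a monomial in $\Omega,D$, and $\phi_{ns}\in\kappa^a\mathbb C[H]$ for some $a$.

We have $E\phi=\tau(\phi)E$, where $\tau(\kappa^af(H))=\zeta^{-2a}\kappa^af(H-2)$. On $\kappa^a\mathbb C[H]$, the operator $1+\tau+\dots+\tau^{l-1}$ is a nonzero power series in $d/dH$, so it is surjective.

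Choose a preimage $\psi_{ns}$ of each $\phi_{ns}$ and put $u=\exp\sum h'^nz_{ns}\psi_{ns}$. Moving every factor $E$ to the right gives $(uE)^l=gE^l$. ∎

**Corollary 4.2.** *The elements $g_ie_i$, $f_i$, $H_i\mathbf 1$ satisfy the relations of the $i$-th rank-one subalgebra of $U_{h'}({}^L\mathfrak g)$. For $i\ne j$ we have $[e_i,f_j]=0$. In particular $[\bar e_i,\bar f_j]=\delta_{ij}\mathbf 1H_i/\ell_i$.*

These are identities of operators on the specialized modules. In finite type they hold in $B$.

*Proof.* The first assertion follows from (4), since $\chi_i$ and $\sigma_i$ commute with $E_i^{(\ell_i)}$ and $F_i^{(\ell_i)}$.

For $i\neq j$, the elements $E_i^{(\ell_i)}$ and $F_j^{(\ell_j)}$ commute. Moving the characters to the left produces the factor $\chi_i(\ell_j\alpha_j)$ in $f_je_i$, and the factor $(-1)^{\ell_ia_{ji}}\chi_j(\ell_i\alpha_i)$ in $e_if_j$. These agree by (2). ∎

### 4.2. Local finiteness

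In this subsection $\mathfrak g$ is of finite type. The adjoint action on all of $\mathbf 1\bar B\mathbf 1$ need not be locally finite, because $K_j$ may anticommute with $\bar e_i$. We therefore pass to an even subalgebra. This device is familiar from Joseph–Letzter [JL] and, at roots of unity, from [LTV].

Let $S\subset\mathbf 1B\mathbf 1$ be the closed span of the homogeneous elements of degrees

$$(\beta,\delta)=\Big(\sum_jn_j\ell_j\alpha_j,\ \sum_j(1-c_j)n_j\ell_j\alpha_j\Big),\qquad n_j\in\mathbb Z.\tag{8}$$

It is a graded topologically free algebra with unit $\mathbf 1$, and $\bar S\subset\bar B$. It contains $e_i$, $f_i$, $g_i\mathbf 1$ and $\mathfrak h\mathbf 1$.

**Lemma 4.3.** *The elements $\bar e_i,\bar f_i$ and $\mathfrak h\mathbf 1$ define a homomorphism $\bar\varphi:U({}^L\mathfrak g)\to\bar S$. For the adjoint action, $\bar S$ is a sum of finite-dimensional ${}^L\mathfrak g$-modules.*

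The homomorphism is the Frobenius splitting of [Lu, Ch. 35], [Li] and [McG]. What we need is the second assertion, with no restriction on $\ell$.

*Proof.* Fix $i$ and write $l=\ell_i$. For $s=\pm1$ and $x\in\bar B$, put

$$D_s(x)=E_i^{(l)}x-s\,xE_i^{(l)}.$$

We claim that an element of degree $(\beta,\delta)$ is killed by a power of $D_s$, where $s=(-1)^{\delta(H_i)}$. Since $D_{ss'}(xy)=D_s(x)y+s\,xD_{s'}(y)$, it suffices to check this on generators.

*The easy generators.* The claim is immediate for $\mathfrak h$, for $E_i^{(n)}$, and for $F_j^{(n)}$ with $j\ne i$. For $K_j^{\pm1}$ it follows from $K_jE_i^{(l)}=(-1)^{a_{ij}}E_i^{(l)}K_j$.

*The generators $E_j^{(n)}$, $j\ne i$.* Put $b=-na_{ij}$, and let $\mathsf L,\mathsf R$ denote left and right multiplication by $E_i$. The higher Serre relation [Lu, 7.1.5] is

$$\sum_{r+r'=b+1}(-1)^rE_i^{(r)}E_j^{(n)}E_i^{(r')}=0.$$

By the quantum binomial formula, it says that $\prod_{t=0}^b(\mathsf L-v_i^{b-2t}\mathsf R)$ kills $E_j^{(n)}$. So does its multiple $\prod_{t=0}^b(\mathsf L^l-v_i^{l(b-2t)}\mathsf R^l)$. Divide by $([l]^!_{v_i})^{b+1}$ and pass to $\bar B$, where $v_i^l=-1$. This gives $D_s^{b+1}E_j^{(n)}=0$ with $s=(-1)^b$.

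*The generators $F_i^{(n)}$.* By [Lu, 3.1.9],

$$[E_i^{(l)},F_i^{(n)}]=\sum_{t\ge1}F_i^{(n-t)}\,b_t\,E_i^{(l-t)},\qquad b_t=\prod_{r=1}^t\frac{v_i^{a-r}K_i-v_i^{r-a}K_i^{-1}}{v_i^r-v_i^{-r}}\in\mathcal A,$$

where $a=2t-l-n+1$. In $B$, the denominator of $b_t$ has $h'$-valuation $\lfloor t/l\rfloor$. On each eigenspace of $\kappa_i$, the factors of the numerator lie in $\mathbb C[H_i][[h']]$, and at least $\lfloor t/l\rfloor$ of them are divisible by $h'$.

So $\bar b_t$ is a polynomial in $H_i$ and $\kappa_i$, and is killed by a power of $D_1$. Induction on $n$ completes the proof of the claim.

The same argument applies with $F_i^{(l)}$ in place of $E_i^{(l)}$. The sign is then $(-1)^{(\beta+\delta)(H_i)}$.

Now let $x\in\bar S$ have degree (8). If $a_{ij}$ is odd, then $1-c_j=c_i$. Hence $\delta(H_i)\equiv c_i\beta(H_i)$ modulo $2$. As $\sigma_ix=(-1)^{\beta(H_i)}x\sigma_i$, we obtain

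$$(\operatorname{ad}\bar e_i)^Nx=\sigma_i^{c_iN}D_s^N(x),\qquad s=(-1)^{\delta(H_i)}.$$

This vanishes for large $N$. Likewise $(\beta+\delta)(H_i)\equiv(1-c_i)\beta(H_i)$, so $\operatorname{ad}\bar f_i$ is locally nilpotent on $\bar S$.

By Corollary 4.2, $\bar S$ is thus an integrable module for each $\mathfrak{sl}_2$-triple. For $j\ne i$, the element $\bar f_j$ is killed by $\operatorname{ad}\bar e_i$ and has weight $-a_{ji}$ for the $i$-th triple. So it is killed by $(\operatorname{ad}\bar f_i)^{1-a_{ji}}$. The same holds with $e$ and $f$ exchanged.

This proves the Serre relations and defines $\bar\varphi$. Finally, an integrable weight module over a finite-dimensional semisimple Lie algebra is a sum of finite-dimensional modules. ∎

## 5. Langlands Duality for Representations in Arbitrary Rank

For $\mu\in P'\cap P^+$, let $N^{h'}(\mu)$ be the $U_{h'}({}^L\mathfrak g)$-module that quantizes the simple ${}^L\mathfrak g$-module of highest weight $\mu$.

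Since $Q-1$ specializes to $\varepsilon-1\ne0$, every element of $1+h'B$ of weight $0$ has a lift of weight $0$ in $1+h'(Q-1)\mathcal U$. Fix such a lift $\tilde u_i$ of $u_i$. In both theorems below the generators have the form

$$X_i^+=G_i\,\tilde u_iE_i\,G_i^{-1},\qquad X_i^-=G_i\,F_i\,G_i^{-1},\tag{9}$$

with $G_i\in1+hh'\mathbf U$ of weight $0$. Condition (I1) is then automatic. Whenever $G_i^{\pm1}$ can be specialized at $Q=\varepsilon$, Lemma 4.1 gives

$${}^LX_i^+=G_i\,g_ie_i\,G_i^{-1},\qquad {}^LX_i^-=G_i\,f_i\,G_i^{-1}.\tag{10}$$

**Theorem 5.1.** *For every symmetrizable Kac–Moody algebra $\mathfrak g$ and every $\ell$, there is an interpolating family preserving all the $L^R(\lambda)$, $\lambda\in P^+$. It has the following properties.*

1. *At $h'=0$, the module $L^R(\lambda)$ becomes Lusztig's form of the simple $U_Q(\mathfrak g)$-module, and the $X_i^\pm$ become its Chevalley generators.*
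2. *The $U_{h'}({}^L\mathfrak g)$-module ${}^LL^{h'}(\lambda)$ is a direct sum of modules $N^{h'}(\mu)$ and has character $\Pi\,\mathrm{ch}\,L(\lambda)$.*
3. *If $\lambda\in P'$, then $N^{h'}(\lambda)$ occurs in it exactly once.*

*Proof.* *Step 1: one module at a time.* Let $V=\mathbf 1\big(L^R(\lambda)/(Q-\varepsilon)\big)$. For a coset $\mathfrak c$ of $\mathbb Z\ell_i\alpha_i$, let $V_{\mathfrak c}$ be the sum of the corresponding weight spaces. It has finite rank.

By Corollary 4.2, $\bar V_{\mathfrak c}$ is a module for the $i$-th $\mathfrak{sl}_2$-triple. For $j\ne i$, the operator $\bar f_j$ is killed by $\operatorname{ad}\bar e_i$ and has weight $-a_{ji}$ in the finite-dimensional module $\operatorname{Hom}(\bar V_{\mathfrak c},\bar V_{\mathfrak c-\ell_j\alpha_j})$. This gives the Serre relations for the $\bar f_i$, and those for the $\bar e_i$ follow in the same way.

So $\bar V$ is an integrable ${}^L\mathfrak g$-module. Its weights lie in finitely many translates of $-\sum\mathbb N\ell_i\alpha_i$. By (F2) it is a direct sum of simple highest weight modules.

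Quantize each summand, and identify $V_\mu$ with $\bar V_\mu[[h']]$ for each $\mu$. This gives operators $E_i'\equiv e_i$ and $F_i'\equiv f_i$ modulo $h'$ which make $V$ a direct sum of modules $N^{h'}(\mu)$.

On each $V_{\mathfrak c}$, the pairs $(E'_i,F'_i)$ and $(g_ie_i,f_i)$ are two graded quantizations of the same $\mathfrak{sl}_2$-action. Apply Proposition 2.1(2) to $\operatorname{End}V_{\mathfrak c}$. We obtain a weight-preserving automorphism $G_{i,\lambda}\equiv1$ of $V$ with

$$E_i'=G_{i,\lambda}\,g_ie_i\,G_{i,\lambda}^{-1},\qquad F_i'=G_{i,\lambda}\,f_i\,G_{i,\lambda}^{-1}.$$

Extend it by the identity on the weights outside $P'$.

*Step 2: one element for all modules.* We argue as in Borel's lemma on Taylor series. Enumerate the weight spaces of all the $L^R(\lambda)$ as $W_1,W_2,\dots$. Let $\mathbf U_0$ be the weight-zero part of $\mathbf U$. We use two facts, valid for every $n$.

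(a) The map $\mathbf U_0\to\bigoplus_{m\le n}\operatorname{End}(\mathbb C[[h,h']]\otimes_RW_m)$ is onto. Modulo $(h,h')$ this follows from the Jacobson density theorem, by taking weight-zero components. Indeed, the $L(\lambda)$ are simple and pairwise non-isomorphic, with only scalar endomorphisms. Nakayama's lemma then gives the assertion.

(b) The map $R\to\mathbb C[[h,h']]/(h^n)\times R/(Q-\varepsilon)$ is onto. This is the Chinese remainder theorem for $(Q-1)^n$ and $Q-\varepsilon$, applied to each coefficient of $h'$.

Fix $i$. On $W_n/(Q-\varepsilon)$, write $G_{i,\lambda}=1+h'(\varepsilon-1)z_n$. Suppose that $y_1,\dots,y_{n-1}\in\mathbf U_0$ have been chosen.

By (b), there is $M_n\in\operatorname{End}_RW_n$ which specializes to $z_n$ and agrees with $y_1+\dots+y_{n-1}$ modulo $h^n$. By (a), there is $y_n\in h^n\mathbf U_0$ which kills $W_1,\dots,W_{n-1}$ and is such that $y_1+\dots+y_n$ acts on $W_n$ as $M_n$.

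The series $y=\sum y_n$ converges in $\mathbf U_0$ and acts on each $W_n$ as $M_n$. Put $G_i=1+h'(Q-1)y$. Then $G_i$ and its inverse preserve every $L^R(\lambda)$, and $G_i$ specializes there to $G_{i,\lambda}$.

Define $X_i^\pm$ by (9). By (10), ${}^LX_i^+=E_i'$ and ${}^LX_i^-=F_i'$ on $V$. This proves (I2), (I3) and assertion 2. Assertion 1 holds because $G_i\equiv\tilde u_i\equiv1$ modulo $h'$. Assertion 3 holds because $\lambda$ is the highest weight and has multiplicity one. ∎

In Theorem 5.1 the specialization at $Q=\varepsilon$ is made on the modules $L^R(\lambda)$. In finite type it can be made in the algebra.

**Theorem 5.2.** *Let $\mathfrak g$ be of finite type and let $\ell$ be arbitrary. The family in Theorem 5.1 can be chosen in $\mathcal U$, in such a way that the elements (3) lie in $B$ and*

$${}^LE_i\mapsto{}^LX_i^+,\qquad{}^LF_i\mapsto{}^LX_i^-,\qquad H\mapsto H\mathbf 1\quad(H\in\mathfrak h)$$

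*is an isomorphism of $U_{h'}({}^L\mathfrak g)$ onto a closed subalgebra of $\mathbf 1B\mathbf 1$.*

*Proof.* By Lemma 4.3 and Proposition 2.1(1), $\bar\varphi$ lifts to a weight-preserving homomorphism $\Phi:U_{h'}({}^L\mathfrak g)\to S$.

By Corollary 4.2, the elements $g_ie_i$, $f_i$, $H_i\mathbf 1$ define a second weight-preserving homomorphism from the $i$-th rank-one subalgebra to $S$. It agrees with $\Phi$ modulo $h'$. Proposition 2.1(2) gives $G_i'\in\mathbf 1+h'S$ of weight $0$ with

$$\Phi({}^LE_i)=G_i'\,g_ie_i\,G_i'^{-1},\qquad\Phi({}^LF_i)=G_i'\,f_i\,G_i'^{-1},\qquad\Phi(H_i)=G_i'H_iG_i'^{-1}=H_i\mathbf 1.$$

Let $G_i\in1+h'(Q-1)\mathcal U$ be a lift of $G_i'+1-\mathbf 1$ of weight $0$, and define $X_i^\pm\in\mathcal U$ by (9). By (10), the map in the statement is $\Phi$. So the family is interpolating.

Assertion 1 of Theorem 5.1 holds as before. Assertions 2 and 3 follow from complete reducibility modulo $h'$ and from Proposition 2.1(2) applied to $\operatorname{End}{}^LL^{h'}(\lambda)$.

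By assertion 3, the kernel of $\bar\varphi$ kills every finite-dimensional simple ${}^L\mathfrak g$-module. These modules separate the elements of $U({}^L\mathfrak g)$, so $\bar\varphi$ is injective. Both algebras are topologically free, so $\Phi$ is injective with closed image. ∎

**Corollary 5.3.** *Let $\mathfrak g$ be of finite type. Let $M=\bigoplus_{\mu\in P}M_\mu$ be an $\mathcal A$-module whose weight spaces are free of finite rank over $\mathbb C[v^{\pm1}]$, with $K_i$ acting on $M_\mu$ by $v_i^{\mu(H_i)}$. Then the elements (3) make $\mathbf 1\big((R\otimes M)/(Q-\varepsilon)\big)$ a $U_{h'}({}^L\mathfrak g)$-module of character $\Pi\,\mathrm{ch}\,M$, functorially in $M$.*

*Proof.* The annihilator of $(R\otimes M)/(Q-\varepsilon)$ has the properties of Definition 3.1, so it contains $J$. Apply Theorem 5.2. ∎

This covers the divided-power forms of Verma modules and the tensor products of the $L_v(\lambda)$.

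## 6. The Relations Between Distinct Vertices

For the generators (9), the commutator $[X_i^+,X_j^-]$ with $i\neq j$ vanishes modulo $hh'$. We now show that it cannot be made zero in general.

Take $\mathfrak g=\mathfrak{so}_5$, with $d_1=2$, $d_2=1$ and $\ell=2$. Then $\ell_1=1$, $\ell_2=2$ and ${}^L\mathfrak g=\mathfrak{sp}_4$. Identify $P'$ with $\mathbb Z^2$, so that

$$\alpha_1=(1,-1),\qquad \alpha_2=(0,1),\qquad \omega_1=(1,0).$$

The dual coroots take the values $h_1=a-b$ and $h_2=b$ on the weight $(a,b)$.

The module $L(m\omega_1)$ consists of the harmonic polynomials of degree $m$ in five variables. Its character is therefore that of $S^m(\mathbb C^4)\oplus S^{m-1}(\mathbb C^4)$, where $\mathbb C^4$ has weights $(\pm1,0),(0,\pm1)$. In particular all its weights lie in $P'$. Any graded space $V$ with this character splits accordingly as $V^{(m)}\oplus V^{(m-1)}$, by the parity of $a+b$.

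**Theorem 6.1.** *Let $\mathbb K$ be a field of characteristic zero, let $p\in\mathbb K^\times$ not be a root of unity, and let $m\ge3$. Let $V$ be a graded $\mathbb K$-vector space with the character of $L(m\omega_1)$, with operators $X_i^\pm$ of weights $\pm\alpha_i$.*

*Suppose that $X_1^\pm$ and $(X_2^\pm)^2$, after multiplication by nonzero scalars on each of $V^{(m)}$ and $V^{(m-1)}$, make $V$ a weight module of type 1 over $U_p(\mathfrak{sp}_4)$ for the given grading. Then $[X_1^+,X_2^-]\neq0$.*

*Proof.* In this proof $e_j,f_j$ denote the generators of $U_p(\mathfrak{sp}_4)$. Write $[n]=[n]_p$, $\{n\}=[n]_{p^2}$ and $s_n=p^n+p^{-n}$. We have

$$[e_1,f_1]=[h_1],\qquad[e_2,f_2]=\{h_2\},\qquad[e_1,f_2]=[e_2,f_1]=0.$$

From $\{n\}=[n]s_n/[2]$ and $[n-2]s_n=[2n-2]-[2]$ we get

$$\{n-1\}[n]-[n-2]\{n\}=[n].\tag{11}$$

*Step 1: an invariant of $V^{(n)}$, for $n\in\{m-1,m\}$.* The weights of $V^{(n)}$ satisfy $|a|+|b|\le n$, and those with equality have multiplicity one. Let $x\ne0$ have weight $(0,n)$. Put $y=f_1f_2x$, which has weight $(-1,n-1)$.

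For weight reasons, $f_1$ kills $x$, and $e_2$ kills $x$, $e_1x$ and $e_1^2x$. Hence $f_1e_1x=[n]x$ and $f_1e_1^2x=[2][n-1]e_1x$. The commutation relations give

$$e_1y=f_1f_2e_1x-[n-2]f_2x,\qquad e_1^2y=f_1f_2e_1^2x-[2][n-3]f_2e_1x.$$

Apply $e_2$ and use (11) for $n$ and for $n-1$. This gives

$$e_2e_1y=[n]\,x,\qquad e_2e_1^2y=[2][n-1]\,e_1x.$$

In particular $y\ne0$. It also follows that $e_2$ kills the two vectors

$$e_1y-\frac{[n]}{\{n\}}f_2x,\qquad e_1^2y-\frac{[2][n-1]}{\{n-1\}}f_2e_1x.$$

Their $h_2$-weights are $n-2$ and $n-3$. So they are killed by $f_2^{n-1}$ and $f_2^{n-2}$ respectively; when $n=2$, the second vector is zero. Therefore

$$f_2^{n-1}e_1y=A\,f_2^nx,\qquad f_2^{n-2}e_1^2y=A'\,f_2^{n-1}e_1x,\tag{12}$$

where both right sides are nonzero and

$$\frac{A'}{A}=\rho_n:=[2]\,\frac{s_n}{s_{n-1}}.$$

Rescaling any of $x,y,e_1,f_2$ multiplies $A$ and $A'$ by the same factor. So (12) holds with $A'/A=\rho_n$ for all nonzero $x,y$ of the stated weights. It also holds with $e_1,f_2$ replaced by $E=X_1^+$ and $F^2$, where $F=X_2^-$.

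*Step 2: comparison of the two summands.* Suppose that $EF=FE$. Take $x,y\in V^{(m)}$ as above, so that

$$F^{2m-2}Ey=A\,F^{2m}x,\qquad F^{2m-4}E^2y=A'\,F^{2m-2}Ex.\tag{13}$$

The first identity shows that $Fx$ and $Fy$ are nonzero. They lie in $V^{(m-1)}$ and have weights $(0,m-1)$ and $(-1,m-2)$.

Write (12) for these two vectors, with $n=m-1$, and apply $F$. The result is again (13), but with constants whose ratio is $\rho_{m-1}$. Hence $\rho_m=\rho_{m-1}$, that is, $s_ms_{m-2}=s_{m-1}^2$. This is a contradiction, because

$$s_ms_{m-2}-s_{m-1}^2=(p-p^{-1})^2\ne0.\qquad∎$$

**Corollary 6.2.** *Let $\mathfrak g$ be of type $B_n$, $n\ge2$, with $\alpha_n$ short, $d_n=1$ and $\ell=2$. Let $\lambda\in P^+$ satisfy $\lambda(H_{n-1})\ge3$ and $\lambda(H_n)=0$. No deformation of $L(\lambda)$ in which $[X_{n-1}^+,X_n^-]=0$ satisfies (I3).*

*Proof.* The weights in $\lambda-\mathbb N\alpha_{n-1}-\mathbb N\alpha_n$ lie in $P'$. For the last two vertices, the sum of their weight spaces has the character of the $\mathfrak{so}_5$-module $L(m\omega_1)$, with $m=\lambda(H_{n-1})$. The signs in (3) are constant on its two summands. Apply Theorem 6.1 with $\mathbb K=\mathbb C((h'))$ and $p=T$. ∎

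**Remark 6.3.** The smallest case is $L(3\omega_1)$ for $\mathfrak{so}_5$, of dimension $30$. Theorem 6.1 concerns only the specialization, so it also applies over $\mathbb C(t)$ with $p=-t$, the setting of [FH].

What it excludes is interpolation with the whole dual representation ${}^LL(\lambda)$. This is the form conjectured in [B1] and proved there in rank one. The theorem does not address the weaker requirement that only the highest component carry the dual action.

The obstruction vanishes at $p^2=1$, as it must, since the Frobenius splitting exists there.

## Directions for Research

The algebra $\mathbf U$ is a topological Hopf algebra whose coproduct reduces to that of $U_h(\mathfrak g)$. We have not related this coproduct to that of $U_{h'}({}^L\mathfrak g)$, so the question of interpolating coproducts raised in [B1] remains open.

The proof of Theorem 5.2 uses Whitehead's lemmas. We do not know whether the family of Theorem 5.1 can be chosen in $\mathcal U$ when $\mathfrak g$ is affine. It would also be useful to have closed formulas for the elements $G_i$, starting with type $B_2$.
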